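# Removing the lifetime limit of a crosstalk-free two-ion node for long-distance quantum networking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum repeater node must keep one qubit intact while a neighboring ion scatters photons. Crosstalk-free telecom nodes made only of $^{40}$Ca$^+$ store this qubit in a metastable level, and therefore lose it within the 1.17 s lifetime of that level. Here we show theoretically that the qubit can remain in the ground state of the same two-ion node. A 4.3 mW beam at 866 nm, focused on the memory ion, makes both qubit states transparent to the laser light and the fluorescence of the communication ion. From the two-ion master equation we prove a non-perturbative bound on the remaining error, valid for arbitrary operation sequences. With ideal decoupling pulses every millisecond, the error rate is below $2.6\times10^{-3}\,\mathrm{s}^{-1}$ even under continuous photon scattering. This is more than 300 times lower than the natural decay rate of the metastable memory.

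---

Quantum networks and repeaters distribute entanglement through lossy optical fibers by repeating attempts until one is heralded [1,2]. Trapped ions are well suited to this task, since they combine accurate local gates with a photonic interface. Over metropolitan distances a success takes from a fraction of a second to tens of seconds. The other qubits in the node must survive all the cooling, pumping and excitation applied in that time.

Lai *et al.* met this requirement with two $^{40}$Ca$^+$ ions by storing the memory qubit in $D_{5/2}$, and heralded ion-photon entanglement over 12 km at $0.032\,\mathrm{s}^{-1}$ [3]. Multiplexing has since raised the rate to $4.28\,\mathrm{s}^{-1}$ [4], and two ions have been entangled over 10 km [5]. However, $D_{5/2}$ decays in 1.168 s [6], so even at the improved rate 18% of the stored qubits are lost during the mean waiting time. Known remedies change the ion: Ba$^+$ has a metastable lifetime near 30 s [7], Yb$^+$ has a much longer one [8], and a second species can serve as the memory [9].

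The ground state of Ca$^+$ does not decay, and Bate *et al.* recently measured coherence times of 13–65 s in it [10]. Once a neighboring ion generated photons, however, they could certify storage for only 1120–8640 attempts, or less than 2 s, because of laser crosstalk. Even with perfect addressing, reabsorbed fluorescence sets an error floor [11]. At a spacing of 9 µm this floor is of order $10^{-5}$ per photon.

Protecting a spectator with an auxiliary laser is an established idea for neutral atoms. Gorshkov *et al.* proposed dark states for this purpose [12]. Giraldo *et al.* simulated electromagnetically induced transparency (EIT) against rescattering in a ladder scheme [13]. Saglam *et al.* simulated a $\Lambda$ scheme, with the neighbor's field inserted as a classical perturbation [14]. Light-shift shielding is used in experiments [15]. A network memory needs more than these results provide. It must withstand millions of attempts, and the field it sees is the quantum fluorescence of a driven ion, whose spectral wings reach the dressed resonances.

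In this work, we design a shielded ground-state memory for the node of Ref. [3] and prove that it withstands this field. To our knowledge, this is the first rigorous error bound for an EIT-protected qubit next to a driven quantum emitter. It includes back-action between the ions, the full Zeeman structure of the optical cycle, addressing leakage and laser linewidth. The result is analytical, and no experiment or simulation is reported.

The node contains two $^{40}$Ca$^+$ ions spaced by 9 µm in a field of 4.2 G, as in Ref. [3]. The memory qubit is the Zeeman doublet of $S_{1/2}$. A resonant $\pi$-polarized beam at 866 nm, which we call the shield, is focused on the memory ion and is always on. It couples each state $|P_{1/2},\pm\tfrac12\rangle$ to $|D_{3/2},\pm\tfrac12\rangle$ with the same strength $g$. Every 397 nm transition out of either qubit state then belongs to a $\Lambda$ system, whatever the polarization of the incident light.

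We take $g=200\,\Gamma$, where $\Gamma=2\pi\times23.05$ MHz is the $P_{1/2}$ linewidth. This requires 4.3 mW in a 2 µm waist. The other 397 nm and 866 nm beams are focused on the communication ion. We assume that they leak onto the memory at $10^{-4}$ in intensity, and that the shield leaks onto the communication ion at $10^{-5}$. Such levels have been reached in other ion traps [11,16].

Each entangling attempt has three steps.

1. Light at 397 nm and a $\sigma^+$ repumper at 866 nm are applied for about 20 µs. They Doppler cool the communication ion and pump it into $|D_{3/2},+\tfrac32\rangle$, which is dark to the leaked shield.
2. A 2.8 ns $\sigma^-$ pulse at 866 nm excites it to $|P_{1/2},+\tfrac12\rangle$, as has been done in Ba$^+$ [17].
3. The 397 nm photon is collected perpendicular to the magnetic field, converted to the telecom band and sent into the fiber. At 12 km the node then waits 120 µs for the herald.

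Up to a known phase, the collected state is

$$|\Psi\rangle=\tfrac1{\sqrt2}\left(|S_{1/2},+\tfrac12\rangle|H\rangle+|S_{1/2},-\tfrac12\rangle|V\rangle\right).\tag{1}$$

The Raman merging pulse, which is the largest error source in Ref. [3], is not needed (Section S5). Single-step conversion to 1550 nm has been demonstrated for the adjacent 393 nm line [5].

We now bound the memory error. Let $K(t)$ be the operator that excites the memory from $S_{1/2}$ to $P_{1/2}$. It is the sum of the leaked laser field and the dipole field of the communication ion, and its norm is at most $a$. Let $C$ be the shield coupling from $D_{3/2}$ to $P_{1/2}$. Let $\mathcal D$ be the Heisenberg time derivative generated by the free precession of both ions, the driven and damped dynamics of the communication ion, and laser phase noise (Section S1). Define

$$Z_D=C^{-1}K,\qquad Z_P=i(C^\dagger)^{-1}\mathcal DZ_D,\qquad W=(\mathcal D-\Gamma/2)Z_P.\tag{2}$$

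Here $Z_D$ describes the dark-state admixture, and $Z_P$ its lag behind the changing field. Write $h$ for the strength of stray 866 nm light at the memory and $\kappa$ for the sum of the two laser linewidths. Set $z_P=\|Z_P\|$. Choose a constant $z\le0.1$ with $z\ge a/g+z_P$ at all times, and set $w=\|W\|+hz+3az^2$.

**Theorem 1.** *In the model of Section S1, let the memory start in any pure qubit state, possibly entangled with a reference. Let the communication ion start in any state. The infidelity of the memory with respect to free precession obeys*

$$\sqrt{\varepsilon(t)}\le\Big(6z^2+\int_0^t\alpha\,dt'\Big)^{1/2}+\int_0^t\beta\,dt',\tag{3}$$

*where*

$$\alpha=\frac{5w^2}{\Gamma}+2\kappa z^2,\qquad \beta=z_P\sqrt{a^2+4h^2}+\frac{180\,a^2z^2}{\Gamma}.\tag{4}$$

The proof is in Section S2. The rate $\alpha$ accounts for scattering and $\beta$ for coherent shifts. Take $\kappa=h=0$ and hold the light on the communication ion fixed. The error that accumulates with time then falls as $g^{-4}$. This exponent cannot be improved, because a weak monochromatic field $a$, detuned by $\nu$ from two-photon resonance, already scatters at the rate $\Gamma a^2\nu^2/g^4$ to leading order [18].

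For the node above, Section S4 gives

$$\sqrt{\varepsilon(t)}\le\big(5.4\times10^{-9}+1.7\times10^{-3}\,t/\mathrm s\big)^{1/2}+0.28\,t/\mathrm s,\qquad t\ge1\ \mathrm{ms}.\tag{5}$$

This holds even if the cooling or detection light stays on between excitation pulses. At $t=234$ ms, the mean waiting time of Ref. [4], it gives $\varepsilon<0.8\%$ with no decoupling at all.

At longer times the last term of Eq. (5) dominates. Random decoupling [19] keeps it from adding coherently. We prove this without assuming that the communication ion is reset between pulses (Section S3).

**Theorem 2.** *Divide the storage time into $n$ intervals, on each of which Eq. (3) gives $\varepsilon\le\varepsilon_\tau$. Before each interval, apply to the memory qubit an independent uniformly random element of $\{\pm1,\pm i\sigma_x,\pm i\sigma_y,\pm i\sigma_z\}$, and undo it afterwards. For ideal pulses, the final fidelity is at least $(1-\varepsilon_\tau)^n$.*

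Intervals of 1 ms give $\varepsilon_\tau\le2.6\times10^{-6}$, which corresponds to a storage time above 380 s. Intervals of 10 ms still give more than 200 s. With 1 ms intervals, the bound stays above the entanglement threshold of $1/2$ for more than $10^6$ attempts at 12 km. Table I compares these values with the limits of metastable storage.

**Table I.** Memory error from spontaneous decay and crosstalk, excluding magnetic noise and pulse errors. The two times are the mean waiting times at 12 km in Refs. [4] and [3]. Metastable decay can be detected, whereas most of the residual error of the shielded memory cannot.

| Memory | Time constant | Error after 234 ms | Error after 31 s |
|---|---|---|---|
| Ca$^+$ $D_{5/2}$ [3,4], natural limit | 1.168 s | 18% | ≈100% |
| Ba$^+$ $D_{5/2}$ [7], natural limit | ≈30 s | 0.8% | 64% |
| Shielded Ca$^+$ $S_{1/2}$, Theorem 2 | >380 s | <0.07% | <8% |

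In summary, a two-ion node of a single species can be crosstalk-free without storing its memory in a decaying level. The proof uses only general features of the level structure, chiefly that the shield couples every excited sublevel. With recomputed constants it also covers the 393 nm line with an 854 nm shield, and the corresponding lines of Sr$^+$ and Ba$^+$.

The bound does not cover magnetic noise or imperfect decoupling pulses. These should become the practical limit, on the scale of the 13–65 s measured in Ref. [10]. The polarization encoding of Eq. (1) also needs a polarization-preserving converter at 397 nm, which to our knowledge has not been built. We therefore make no claim about the entanglement rate.

---

## Supplemental Material

### Section S1: Model of the two-ion node

We set $\hbar=1$ and keep the eight states of $S_{1/2}$, $P_{1/2}$ and $D_{3/2}$ for each ion. The ions are at fixed positions, and the frame rotates at the zero-field transition frequencies. We use $\Gamma^{-1}=6.904$ ns and the branching fraction $b=0.936$ into $S_{1/2}$ [20].

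On the memory ion, $\Pi$ projects on $S_{1/2}$, $\Pi_P$ projects on $P_{1/2}$, and $E=1-\Pi$. The shield coupling $C$ maps the span of $|D_{3/2},\pm\tfrac12\rangle$ onto $P_{1/2}$ and equals $g$ times a unitary. Inverses are taken between these two subspaces.

The Cartesian lowering operators of the 397 nm line are $m_j$ for the memory and $c_j$ for the communication ion. Each is $\sigma_j/\sqrt3$, acting from $P_{1/2}$ to $S_{1/2}$. Thus $\sum_jm_j^\dagger m_j=\Pi_P$.

Observables evolve according to $d\langle O\rangle/dt=\langle\mathcal LO\rangle$, with

$$\mathcal LO=\mathcal DO+i[C+C^\dagger+H_s,O]+\mathcal MO+\mathcal VO.\tag{S1}$$

Here $\mathcal M$ is the spontaneous emission of the memory ion. The Hamiltonian $H_s(t)$ is stray 866 nm light coupling its $P_{1/2}$ and $D_{3/2}$ levels, with $\|H_s\|\le h(t)$. The derivative $\mathcal D$ is

$$\mathcal DO=\partial_tO+i[H_0+V+V^\dagger,O]+\sum_k\big(L_k^\dagger OL_k-\tfrac12\{L_k^\dagger L_k,O\}\big).\tag{S2}$$

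The diagonal Hamiltonian $H_0$ contains the Zeeman and static light shifts of both ions. The operator $V(t)$ raises the communication ion to $P_{1/2}$ and contains all the light on it, including the leaked shield.

The $L_k$ comprise the decays of the communication ion and two phase-noise operators. The latter are $\sqrt{\kappa_1}$ times the number of ions in $S_{1/2}$, and $\sqrt{\kappa_2}$ times the number in $D_{3/2}$. They describe one 397 nm laser and one 866 nm laser in frames that follow their phases, and $\kappa=\kappa_1+\kappa_2$.

The last term of Eq. (S1) contains the leaked 397 nm laser $K_L(t)$ and the full radiative coupling of the ions on that line [21]:

$$\mathcal VO=i[K_L+K_L^\dagger,O]+\sum_j\Big(G_j[m_j^\dagger,O]c_j+G_j^*m_j^\dagger[O,c_j]+G_j[c_j^\dagger,O]m_j+G_j^*c_j^\dagger[O,m_j]\Big).\tag{S3}$$

Let $u=kd$, where $k$ is the 397 nm wave number and $d$ is the ion spacing. The two transverse constants and the longitudinal one are

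$$G_\perp=\tfrac34b\Gamma e^{iu}\big(-iu^{-1}+u^{-2}+iu^{-3}\big),\qquad G_\parallel=-\tfrac32b\Gamma e^{iu}\big(u^{-2}+iu^{-3}\big).$$

We define

$$K=K_L+K_d,\qquad K_d=-i\sum_jG_jm_j^\dagger c_j,\qquad a=a_L+a_d,$$

where $a_L\ge\|K_L\|$ and $a_d\ge\sum_j|G_j|/3$. If $O$ acts trivially on the communication ion, Eq. (S3) reduces to $\mathcal VO=i[K+K^\dagger,O]$.

We assume that $V$, $K_L$ and $\dot K_L$ are continuous and piecewise smooth. No other restriction is placed on the sequence.

### Section S2: Proof of the crosstalk bound

The idea is to dress the infidelity with the operators of Eq. (2), in the spirit of a Schrieffer–Wolff transformation. The dressed observable can then be differentiated exactly.

Let $\Phi(t)$ project on the ideal, freely precessing state of the memory and the reference. Define

$$Q=\Pi-\Phi,\qquad M=\Pi+\Phi,\qquad Z=Z_D+Z_P.$$

Write $q=\langle Q\rangle$, $e=\langle E\rangle$ and $p=\langle\Pi_P\rangle$, so that $\varepsilon=q+e$. We have $\|Z\|\le z$ and $\|M\|\le2$. The dressed observable is

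$$Y=2E+Q+ZM+MZ^\dagger+2Z_D^\dagger Z_D.\tag{S4}$$

**Step 1: the bare terms.** Both $E$ and $Q$ are annihilated by $\mathcal D$ and commute with $C$ and $H_s$. Also $\mathcal ME=-b\Gamma\Pi_P$. Using $K=EK\Pi$, we obtain

$$\mathcal L(2E+Q)=-2b\Gamma\Pi_P+b\Gamma\sum_jm_j^\dagger Qm_j-iKM+iMK^\dagger.\tag{S5}$$

**Step 2: the linear terms.** Suppose that $O=EO\Pi$. Then $m_j^\dagger O=Om_j^\dagger=0$, and likewise for $K_L$. Equation (S3) becomes $\mathcal VO=iK^\dagger O+\mathcal N(O)$, where

$$\mathcal N(O)=-iOK_L^\dagger+\sum_j\big(G_j^*c_j^\dagger O+G_j[c_j^\dagger,O]\big)m_j.$$

This operator satisfies $\mathcal N(O)=E\,\mathcal N(O)\,\Pi_P$ and $\|\mathcal N(O)\|\le3a\|O\|$. For the same $O$,

$$\mathcal MO=-\tfrac\Gamma2\Pi_PO,\qquad [C+C^\dagger+H_s,O]=(C+C^\dagger+H_s)O.$$

We apply these relations to $O=ZM$. Since $\mathcal DM=0$ and $M$ commutes with $V$ and all $L_k$, we have $\mathcal D(ZM)=(\mathcal DZ)M$. Equation (2) gives

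$$CZ_D=K,\qquad iC^\dagger Z_P=-\mathcal DZ_D,\qquad iK^\dagger Z=iK^\dagger Z_P=-Z_D^\dagger\mathcal DZ_D.$$

Therefore

$$\mathcal L(ZM)=\big(iK+W+iH_sZ-Z_D^\dagger\mathcal DZ_D\big)M+\mathcal N(ZM).\tag{S6}$$

**Step 3: the quadratic term.** Let $N=Z_D^\dagger Z_D$. It satisfies $N=\Pi N\Pi$ and $\|N\|\le z^2$. The product rule for a Lindblad generator gives

$$\mathcal DN=\big(Z_D^\dagger\mathcal DZ_D+\text{h.c.}\big)+\Xi,\qquad \Xi=\sum_k[L_k,Z_D]^\dagger[L_k,Z_D].$$

The decays of the communication ion commute with $Z_D$, because any product of two operators that lower that ion from $P_{1/2}$ vanishes. The two phase-noise commutators are $-\sqrt{\kappa_1}\,C^{-1}K_L$ and $\sqrt{\kappa_2}\,Z_D$. Hence $\Xi\le\kappa z^2$.

The operator $N$ commutes with $C$ and $H_s$, and $\mathcal MN=b\Gamma\sum_jm_j^\dagger Nm_j$. Finally, $\mathcal VN=R+R^\dagger$ with

$$R=iK_LN+\sum_j\big(G_jm_j^\dagger Nc_j+G_j^*m_j^\dagger[N,c_j]\big).$$

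Here $R=\Pi_PR$ and $\|R\|\le3az^2$.

**Step 4: the sum.** The terms $iKM$ cancel between Eqs. (S5) and (S6). Since $2\Pi-M=Q$, what remains is

$$\begin{aligned}\mathcal LY={}&-2b\Gamma\Pi_P+b\Gamma\sum_jm_j^\dagger(Q+2N)m_j+2\Xi\\&+\Big[(W+iH_sZ_D)M+2R+\mathcal N(ZM)+iH_sZ_PM+Z_D^\dagger(\mathcal DZ_D)Q+\text{h.c.}\Big].\end{aligned}\tag{S7}$$

The first line is at most $-b\Gamma(1-2z^2)\Pi_P+2\kappa z^2$, and $b(1-2z^2)\ge0.9$. We bound the expectation values in the bracket by the Cauchy–Schwarz inequality:

- $(W+iH_sZ_D)M+2R$ maps into $P_{1/2}$, and contributes at most $2w\sqrt p$.
- $\mathcal N(ZM)$ contributes at most $6az\sqrt{pe}$.
- $iH_sZ_PM$ maps into the range of $E$, and contributes at most $2hz_P\sqrt e$.
- $Z_D^\dagger(\mathcal DZ_D)Q=-iK^\dagger Z_PQ$ contributes at most $az_P\sqrt q$.

The Hermitian conjugate doubles each contribution, so

$$\frac{d\langle Y\rangle}{dt}\le-0.9\,\Gamma p+2\sqrt p\,\big(2w+6az\sqrt\varepsilon\big)+2\kappa z^2+2z_P\sqrt{a^2+4h^2}\,\sqrt\varepsilon.$$

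Maximizing over $p$ bounds the first two terms by $(2w+6az\sqrt\varepsilon)^2/(0.9\,\Gamma)$. We then use $(x+y)^2\le\frac98x^2+9y^2$ and $\varepsilon\le\sqrt\varepsilon$ to obtain

$$\frac{d\langle Y\rangle}{dt}\le\alpha+2\beta\sqrt\varepsilon.\tag{S8}$$

**Step 5: integration.** Equation (S4) gives

$$\langle Y\rangle\ge2e+q-4z\sqrt e\ge\varepsilon-4z^2.$$

At $t=0$ the memory is in $\Phi$, so $\langle Y\rangle=2\langle N\rangle\le2z^2$. Thus $U=\langle Y\rangle+4z^2$ satisfies

$$U\ge\varepsilon,\qquad U(0)\le6z^2,\qquad \dot U\le\alpha+2\beta\sqrt U.$$

Let $y(t)>0$ be the right-hand side of Eq. (3). It satisfies $y(0)^2=6z^2$ and $d(y^2)/dt\ge\alpha+2\beta y$. The comparison theorem for differential inequalities gives $U\le y^2$, which proves Theorem 1. ∎

### Section S3: Proof of the decoupling bound

We work in the frame of the precessing memory qubit. Let $T_k$ be an isometric dilation of the evolution during interval $k$, with a fresh environment for each interval. The random pulse $r_k$ acts on the $S_{1/2}$ level of the memory and as the identity elsewhere.

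Average $r_k^\dagger T_kr_k$ over $r_k$. The blocks connecting $\Pi$ and $E$ vanish because of the random sign. The Pauli average turns the qubit block into $\Pi\otimes t_k$, where $t_k=\frac12\mathrm{Tr}_{\rm qubit}(\Pi T_k\Pi)$.

Now apply Theorem 1 to a maximally entangled memory and a pure state $\varphi$ of the communication ion. The fidelity in this case is $\|t_k\varphi\|^2$. Since $\varphi$ is arbitrary, $t_k^\dagger t_k\ge1-\varepsilon_\tau$ as an operator.

Let $\Psi$ be the final purified state for any initial memory state. Convexity of the squared norm and independence of the $r_k$ give

$$\mathbb E\,\|\Phi\Psi\|^2\ge\|\Phi\,\mathbb E\Psi\|^2=\|t_n\cdots t_1\varphi\|^2\ge(1-\varepsilon_\tau)^n.$$

This proves Theorem 2. ∎

### Section S4: Error budget for $^{40}$Ca$^+$

In this section all rates are in units of $\Gamma$.

**Couplings.** At $d=9$ µm we have $u=142.4$. This gives $|G_\perp|\le4.93\times10^{-3}$ and $|G_\parallel|\le7\times10^{-5}$, so we take $a_d=3.4\times10^{-3}$. The leaked shield couples to the communication ion with strength $\ell=200\sqrt{10^{-5}}\le0.633$. We take $\kappa=2\times10^{-3}$, or 46 kHz.

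The 397 nm part of $V$ and its first two derivatives are limited to norm $1/4$. The repumper and its derivative are limited to $1/8$. These limits allow Rabi frequencies of $2\pi\times11.5$ MHz and $2\pi\times5.8$ MHz, and detunings up to $\Gamma$. With an amplitude leak of $10^{-2}$, they give $a_L=2.5\times10^{-3}$ and $h=1.25\times10^{-3}$.

Let $v\ge\|V\|$ and $v'\ge\|\dot V\|$. The 397 nm and 866 nm parts of $V$ act on orthogonal lower levels, so

$$\|V\|^2\le(1/4)^2+(\ell+1/8)^2,\qquad \|\dot V\|^2\le(1/4)^2+(1/8)^2.$$

The excitation pulse has coupling $(\pi/\tau_p)\sin^2(\pi t/\tau_p)$ with $\tau_p=0.4$. The 397 nm light and the repumper are off during it.

**Level shifts.** At 4.2 G the largest Zeeman shifts are 0.256 for $S_{1/2}$, 0.086 for $P_{1/2}$, 0.103 for $|D_{3/2},\pm\tfrac12\rangle$ and 0.307 for $|D_{3/2},\pm\tfrac32\rangle$.

Consider the action of $H_0$ and the phase noise on $Z_D$ and $Z_P$. On their laser parts, which involve only the memory, its norm is at most $\delta_m=0.4$. This leaves about 0.8 MHz for light shifts. On their dipole parts the communication ion adds at most $2\times0.307$, so the norm is at most $\delta=1.05$.

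**Norm bounds.** The laser part of $K$ contributes at most $a_L(1+\delta_m)$ to $g^2z_P$. It contributes at most $a_L(1+\delta_m)(\frac32+\delta_m)$ to $g^2\|W\|$.

The dipole part $O=C^{-1}K_d$ lowers the communication ion from $P_{1/2}$. Decay of that ion therefore acts on it as $-O/2$, and $[V^\dagger,O]=0$. The products $VO$ and $OV$ occupy different diagonal blocks, so $\|[V,O]\|\le v\|O\|$. The same argument applies to $\dot V$. It follows that

$$\|\mathcal DO\|\le s\,a_d/g,\qquad s=\delta+\tfrac12+v.$$

For the second derivative we use the general bounds $2v$ for the drive and $2$ for the decay. Adding the two parts gives

$$z_P\le\frac{1.4\,a_L+s\,a_d}{g^2},\qquad \|W\|\le\frac{2.66\,a_L+\big[s(\delta+2v+\frac52)+v'\big]a_d}{g^2}.\tag{S9}$$

We may take $z=3\times10^{-5}$ throughout. Equations (S9) and (4) then give Table S1.

**Table S1.** Upper bounds entering Theorem 1.

| Quantity | Cooling, pumping, detection, waiting | Excitation pulse |
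|---|---|---|
| $a$ | $5.9\times10^{-3}$ | $3.4\times10^{-3}$ |
| $h$ | $1.25\times10^{-3}$ | $0.079$ |
| $v$ | $0.8$ | $8.5$ |
| $v'$ | $0.3$ | $62$ |
| $z_P$ | $2.9\times10^{-7}$ | $8.6\times10^{-7}$ |
| $w$ | $1.26\times10^{-6}$ | $2.6\times10^{-5}$ |
| $\alpha$ | $1.16\times10^{-11}$ | $3.4\times10^{-9}$ |
| $\beta$ | $1.87\times10^{-9}$ | $1.4\times10^{-7}$ |

With $\Gamma=1.448\times10^8\,\mathrm s^{-1}$, the first column gives $\alpha\le1.68\times10^{-3}\,\mathrm s^{-1}$ and $\beta\le0.271\,\mathrm s^{-1}$. Each excitation pulse adds at most $1.4\times10^{-9}$ to $\int\alpha\,dt$ and $5.6\times10^{-8}$ to $\int\beta\,dt$. There are at most ten pulses per millisecond, and Eq. (5) follows.

If the shield leak is $10^{-4}$ instead of $10^{-5}$, then $\ell=2$. The same formulas give $\varepsilon_\tau<8\times10^{-6}$ for 1 ms intervals.

**Shield power.** The $\pi$ transition carries one third of the 866 nm decay. In SI units the shield intensity $I$ therefore obeys

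$$(2g)^2=\frac{\lambda^3(1-b)\Gamma I}{4\pi^2\hbar c}.$$

This gives $I=6.9\times10^8\,\mathrm{W/m^2}$, or 4.3 mW in a 2 µm waist.

### Section S5: Ion-photon entanglement

The state $|P_{1/2},+\tfrac12\rangle$ decays to $|S_{1/2},+\tfrac12\rangle|\pi\rangle$ with weight $1/3$, and to $|S_{1/2},-\tfrac12\rangle|\sigma^+\rangle$ with weight $2/3$. Perpendicular to the field, the second weight is halved. This gives Eq. (1) with total weight $2b/3=62\%$. The corresponding weight for the 866 nm photon of Ref. [3] is 4%.

Incomplete pumping costs only efficiency. Population in $S_{1/2}$ or $|D_{3/2},-\tfrac32\rangle$ is not excited by the pulse. The leaked shield empties $|D_{3/2},\pm\tfrac12\rangle$ during a short pause beforehand. About $4/(1-b)\approx60$ photons are scattered during pumping.

The leaked shield opens two paths to the wrong state $|P_{1/2},-\tfrac12\rangle$. The first is the coherent chain

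$$|D,\tfrac32\rangle\to|P,\tfrac12\rangle\to|D,\tfrac12\rangle\to|P,-\tfrac12\rangle.$$

Its couplings are $\dot\theta$, $\ell$ and $\dot\theta/\sqrt3$, where $\theta(t)$ rises from 0 to $\pi/2$ during the pulse. Evolution without a jump is contractive, so integrating along the chain bounds the final amplitude by

$$\frac{\ell}{\sqrt3}\int_0^{\tau_p}\theta\Big(\frac\pi2-\theta\Big)dt=\frac{\ell\tau_p}{\sqrt3}\,\frac{\pi^2}{4}\Big(\frac16-\frac5{8\pi^2}\Big).$$

The probability of this path is below $0.15\%$.

The second path is decay to $|D_{3/2},-\tfrac12\rangle$, followed by repumping. In the short-pulse limit we estimate its share of the photons as $(1-b)/6\approx1.1\%$. For comparison, the merging pulse of Ref. [3] contributes 3.8–5.7%.

The leaked shield also splits the photon spectrum by about $\pm15$ MHz, which the filters must accept. Conversion from 397 nm to 1550 nm needs a pump at 534 nm, compared with 527 nm in Ref. [5].

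### Section S6: Estimation of effects outside the model

The following are estimates, and are not part of Theorems 1 and 2.

**Off-resonant scattering of the shield.** The standard far-detuned formulas [22] give a ground-state light shift of 0.3 MHz and a scattering rate of $1.3\times10^{-2}\,\mathrm s^{-1}$. Nearly all of this scattering is independent of the spin and leaves the qubit intact.

Let $\omega$ be the shield frequency, $\omega_0$ the $S$–$P$ frequency and $\Delta_{\rm fs}$ the fine-structure splitting. The relative spin-dependent amplitude is

$$\xi=\frac{2\,\omega\,\Delta_{\rm fs}}{3(\omega_0^2-\omega^2)}\approx3.4\times10^{-3}.$$

The qubit is thus disturbed at about $2\xi^2$ times the scattering rate, or $3\times10^{-7}\,\mathrm s^{-1}$. A static vector light shift from residual ellipticity acts like a magnetic field and is refocused by decoupling.

**Metastable admixture.** The dark state has a $D_{3/2}$ population of order $z^2\approx10^{-9}$. Its natural decay contributes about $10^{-9}\,\mathrm s^{-1}$.

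**Infrared exchange and ion motion.** Photon exchange at 866 nm acts only after the memory has left $S_{1/2}$. Its strength is below $10^{-3}\,\Gamma$, similar to the stray coupling $h$ already included. Doppler shifts are about 1 MHz, much smaller than the 24 MHz represented by $\delta$. Sub-Doppler cooling uses larger detunings than those of Section S4, and needs a new evaluation of Eq. (4).

**Decoupling pulses.** Theorem 2 assumes pulses that act only on the memory qubit. They can be addressed, or applied globally while the communication ion is parked in $D_{3/2}$. For 10 ms intervals, the error per pulse should be below about $5\times10^{-5}$ to stay under the crosstalk bound.
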